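\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathscr S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathrm{HH}_0}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\Dcob}{\mathrm{DeCob}}
\newcommand{\Mor}{\mathrm{Mor}}

\newcommand{\bx}[1]{\begin{tikzpicture}[scale=0.85,baseline=0.33cm]
\fill[gray!20] (0,0) rectangle (1,1); #1 \end{tikzpicture}}
\newcommand{\mk}{\draw[->] (1,0)--(1,1);}
\newcommand{\sts}[2]{\node[right] at (1,.25) {$\scriptstyle #1$};
\node[right] at (1,.7) {$\scriptstyle #2$};}
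\newcommand{\twostr}[2]{\bx{\mk \draw[very thick] (0,.25)--(1,.25) (0,.7)--(1,.7); \sts{#1}{#2}}}

\begin{document}

\title{A Mayer--Vietoris proof of the stated skein TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino and L\^e proved that slitting a marked 3-manifold along a surface expresses its stated skein module as a zeroth Hochschild homology, and hence that stated skein modules form a TQFT. We give a simpler proof, valid over every ground ring and for markings with intervals and circles. It goes through a Mayer--Vietoris sequence for two disjoint surfaces. It needs no state-sum formula, no list of moves across the surface, no skein calculation and no skein category.

In an independent last section we also give a short proof of their vanishing theorems for connected sums at roots of 1.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

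\subsection{Stated skein modules}
The Kauffman bracket skein module of Przytycki \cite{Prz} and Turaev \cite{Tu} is built from the framed links in an oriented 3-manifold $M$ and two local relations. A cut through $M$ also cuts the links, so gluing formulas call for strands with endpoints. In the stated theory \cite{Le,BL,CL} a strand may end, with a sign, on a one-dimensional marking $\cN\subset\partial M$. The resulting module $\cS(M)$ is defined over any commutative ring $R$ with an invertible element $q^{1/2}$. The module $\cS(\Sigma)$ of a thickened marked surface is an algebra. Definitions are recalled in Section \ref{sec.prelim}.

\subsection{Gluing along surfaces and the TQFT}
Our purpose is to simplify the proof of the following theorem of Costantino and L\^e \cite[Theorem 6.5]{CL}.

\begin{thm}[See Theorem \ref{thm.tqft}]\label{t1}
Stated skein modules define a symmetric monoidal functor from decorated cobordisms to the Morita category of $R$-algebras and bimodules.
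\end{thm}

Its content is the gluing formula \cite[Theorem 5.1]{CL}. A compact properly embedded surface in $M$ is \emph{strict} if it is transverse to $\cN$ and each of its components meets $\cN$.

\begin{thm}[See Theorem \ref{thm.HH}]\label{t2}
If $\Sigma\subset M$ is an oriented strict surface, then inclusion induces an isomorphism from $\HH$ of the $\cS(\Sigma)$-bimodule $\cS(M\setminus\Sigma)$ onto $\cS(M)$.
\end{thm}

We obtain this formula by taking two parallel surfaces in the next statement, which involves no algebras or bimodules.

\begin{thm}[See Theorem \ref{thm.MV}]\label{t3}
If $\Sigma_1,\Sigma_2\subset M$ are disjoint strict surfaces and $U_i=M\setminus\Sigma_i$, then inclusions give an exact sequence
\[
\cS(U_1\cap U_2)\longrightarrow \cS(U_1)\oplus\cS(U_2)\longrightarrow\cS(M)\longrightarrow 0 .
\]
\end{thm}

The idea of the proof is as follows. One of the defining relations lets us cut a tangle open along a strict surface. The difficulty in Theorem \ref{t2} is to show that the result survives an isotopy that passes through the surface. With two surfaces this situation never has to be examined. Cutting along either gives the same answer, because the two cuts commute. An isotopy can be performed in small steps, and each step stays away from one of the surfaces. We cut along that one.

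\subsection{Connected sums}
The other main results of \cite{CL} concern non-injectivity at roots of 1. They rest on the following theorem \cite[Theorems 3.1 and 3.8]{CL}, which we reprove in Section \ref{sec.sum} from a single polynomial identity.

\begin{thm}[Special case of Theorem \ref{thm.sum}]
Let $R=\mathbb C$, let $q^4$ have finite order $N>1$, and let $M_1,M_2$ be connected. If $\alpha_i\in\cS(M_i)$ is a closure of the Jones--Wenzl idempotent $f_{N-1}$ for $i=1,2$, then $\alpha_1\sqcup\alpha_2=0$ in $\cS(M_1\# M_2)$. If both summands have non-empty marking, the empty skein is zero.
\end{thm}

\subsection{Earlier work}
The closest proof of Theorem \ref{t2} is the original one. It defines the inverse map by a state sum along an arc through all the points where a tangle meets $\Sigma$, and shows independence of the arc by commuting two parallel cuts. It then reduces isotopies across $\Sigma$ to a list of elementary moves. These are checked by the diagram calculations of \cite[Theorem 2.10]{CL}, which use the values of trivial arcs. Wang \cite{Wang} extended the theorem to $SL_n$, and Costantino and Faitg \cite{CF} gave a version for coribbon Hopf algebras. For manifolds with one marking, Korinman and Murakami \cite{KM} derived gluing formulas from a Van Kampen theorem for Habiro's quantum fundamental group.

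Another route begins with Walker's gluing formula \cite{Wal}, a coend over the skein category of $\Sigma$; see \cite{BH,RST} for proofs. One must then pass to internal skein algebras and modules \cite{GJS,BJ} and compare these with the stated ones \cite{Hai}.

We borrow from both routes. Pulling strands to the marking and commuting two cuts are ideas of \cite{CL}. Breaking an isotopy into small ones is classical, and is used in skein theory in \cite[Appendix B]{MW} and \cite{BH}. Our contribution is to combine them in Theorem \ref{t3}, so that the state sum, the list of moves and their verification are no longer needed, and neither is any category of boundary conditions. In particular, three of the four defining relations play no role beyond being local (Remark \ref{rem.local}). Apart from elementary differential topology, the proofs of Theorems \ref{t1}--\ref{t3} use no outside result.

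\section{Marked 3-manifolds and their skein modules}\label{sec.prelim}

Throughout, $R$ is a commutative unital ring with an invertible element $q^{1/2}$, and manifolds are smooth. The definitions are those of \cite{CL}.

\subsection{Marked 3-manifolds}
A \emph{marked 3-manifold} is an oriented 3-manifold $M$, not necessarily compact or connected, with an oriented submanifold $\cN\subset\partial M$ made of finitely many open intervals and circles. An open subset $U\subset M$ is marked by $\cN\cap U$.

A \emph{tangle} is a compact, unoriented, possibly empty 1-manifold $T\subset M$, transverse to $\partial M$, with $T\cap\partial M=\partial T\subset\cN$. It carries a state $\partial T\to\{\pm\}$ and a framing, that is, a nowhere tangent vector field which at $\partial T$ is a positive tangent of $\cN$. Isotopies are taken through tangles.

\begin{definition}
The \emph{stated skein module} $\cS(M)$ is the free $R$-module on the tangles in $M$, modulo isotopy and the relations
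\begin{align}
\bx{\draw[very thick] (0,0)--(1,1) (0,1)--(.38,.62) (.62,.38)--(1,0);}\
&= q\ \bx{\draw[very thick] (0,0)..controls(.5,.5)..(0,1) (1,0)..controls(.5,.5)..(1,1);}
+q^{-1}\ \bx{\draw[very thick] (0,0)..controls(.5,.5)..(1,0) (0,1)..controls(.5,.5)..(1,1);}
\label{eq.cross}\\
\bx{\draw[very thick] (.5,.5) circle (.3);}\ &=(-q^2-q^{-2})\ \bx{}
\label{eq.loop}\\
\bx{\mk \draw[very thick] (1,.25)..controls(.3,.25)and(.3,.7)..(1,.7); \sts{\epsilon}{\nu}}
&=\delta_{\epsilon,-\nu}\,C(\epsilon)\ \bx{\mk}\ ,\qquad C(+)=-q^{-5/2},\quad C(-)=q^{-1/2}
\label{eq.arc}\\
\bx{\mk \draw[very thick] (0,.25)..controls(.7,.25)and(.7,.7)..(0,.7);}\
&= q^{1/2}\ \twostr{+}{-}-\ q^{5/2}\ \twostr{-}{+}
\label{eq.cut}
\end{align}
Each picture shows an oriented box in $M$, outside which the tangles coincide. The arrow is a piece of $\cN$. The framing points to the reader, except that at an endpoint it turns into the direction of the arrow.
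\end{definition}

Relation \eqref{eq.cut} is the fourth relation of \cite{CL}, solved for its last term. Embeddings of marked manifolds induce linear maps, and isotopic embeddings induce the same map. Every tangle and every relation in a disjoint union splits between the two parts, so
\begin{equation}\label{eq.union}
\cS(M\sqcup M')=\cS(M)\otimes_R\cS(M').
\end{equation}

\subsection{Marked surfaces}
A \emph{marked surface} is a compact oriented surface $\Sigma$ with a finite set $\cP\subset\partial\Sigma$ of signed points, at least one in each component of $\Sigma$. We mark $\Sigma\times(-1,1)$ by $\cP\times(-1,1)$, oriented upward at positive points and downward at negative ones. Its skein module $\cS(\Sigma)$ is an algebra: $ab$ is $a$ placed above $b$, and the unit is the empty tangle.

\subsection{Moves}
A \emph{move} is an element of the free module on tangles of one of two kinds: the difference between the two ends of an isotopy, or the difference between the two sides of one of \eqref{eq.cross}--\eqref{eq.cut}. Thus $\cS(M)$ is the quotient by the span of the moves.

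A move is \emph{supported} in a compact set $K$ if the isotopy is stationary outside $K$, or if the box lies in $K$. It \emph{avoids} a set $W$ if it is supported in a compact set disjoint from $W$. By definition, moves are local:
\begin{itemize}
\item[(L)] If a move avoids a compact set $W$, its tangles coincide near $W$. Altering them all in the same way inside $W$ gives another move.
\end{itemize}
For an isotopy, ``its tangles'' includes the intermediate ones.

\begin{lemma}\label{lem.small}
Let $W_1,W_2\subset M$ be disjoint compact sets. Every move is a linear combination of moves each of which avoids $W_1$ or avoids $W_2$.
\end{lemma}

\begin{proof}
Write an isotopy as a family $g_t$, $t\in[0,1]$, of framed embeddings of a compact 1-manifold $L$. By compactness of $[0,1]$, it suffices to treat $g_a-g_b$ for fixed $a$ and all $b$ close to $a$. Choose a smooth $\chi:L\to[0,1]$ equal to $0$ near $g_a^{-1}(W_1)$ and to $1$ near $g_a^{-1}(W_2)$.

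If $\tau:L\to[0,1]$ is $C^1$-close to the constant $a$, then $x\mapsto g_{\tau(x)}(x)$, with the framing of $g_{\tau(x)}$ at $x$, is again a tangle. Indeed, embeddedness, transversality to $\partial M$ and non-tangency of the framing are open conditions, and the other conditions are pointwise. Now vary $\tau$ linearly from $a$ to $a+(b-a)\chi$, and then from there to $b$. The first stage moves only the support of $\chi$, and the second only the support of $1-\chi$. For $b$ close to $a$ they therefore avoid $W_1$ and $W_2$ respectively.

For a relation, use an ambient isotopy of $(M,\cN)$ to shrink its box towards a point, chosen on the arrow if there is one. A small enough box misses $W_1$ or $W_2$. The new relation differs from the old one by isotopies, which we have just treated.
\end{proof}

\section{Slitting along strict surfaces}\label{sec.slit}

A \emph{strict surface} is a compact properly embedded surface $\Sigma\subset M$ which is transverse to $\cN$ and has a point of $\cN$ in every component. Transversality is understood to exclude passing through an end of an interval of $\cN$.

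\subsection{Clearing a surface}
Let $W$ be a compact neighbourhood of $\Sigma$. A \emph{clearing} of a tangle $T$ in $W$ is any finite sequence of moves supported in $W$ that rewrites $T$ as a linear combination of tangles disjoint from $\Sigma$. If $T$ already misses $\Sigma$, the empty sequence is a clearing.

\begin{lemma}\label{lem.clear}
If $\Sigma$ is strict, every tangle has a clearing in $W$.
\end{lemma}

\begin{proof}
After a small isotopy in $W$, the tangle $T$ is transverse to $\Sigma$ and has no endpoint on it. We use induction on $|T\cap\Sigma|$. Join a point of $T\cap\Sigma$ to a point $p\in\cN\cap\Sigma$ by an arc in $\Sigma$ whose interior misses $T$ and $\partial\Sigma$. Take a small box in $W\setminus T$ whose arrow passes through $p$ and which $\Sigma$ cuts at mid-height. Drag the strand along the arc into the box, keeping it transverse to $\Sigma$, and push any twisting of its framing out of the box. In the box we now see the left side of \eqref{eq.cut}, which crosses $\Sigma$ once. The two terms on the right side do not meet $\Sigma$ in the box, so each has one intersection point fewer than $T$.
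\end{proof}

\subsection{The Mayer--Vietoris sequence}

\begin{theorem}\label{thm.MV}
Let $\Sigma_1,\Sigma_2$ be disjoint strict surfaces in a marked 3-manifold $M$, and let $U_i=M\setminus\Sigma_i$. The sequence
\[
\cS(U_1\cap U_2)\xrightarrow{\ x\mapsto(x,-x)\ }\cS(U_1)\oplus\cS(U_2)
\xrightarrow{\ (x,y)\mapsto x+y\ }\cS(M)\longrightarrow0,
\]
with maps induced by the inclusions, is exact.
\end{theorem}

\begin{proof}
Let $Q$ be the cokernel of the first map. For a linear combination $X$ of tangles in $U_i$, write $[X]_i$ for its class in $Q$. Thus $[\,\cdot\,]_i$ kills the moves in $U_i$, and $[X]_1=[X]_2$ if $X$ lies in $U_1\cap U_2$. We construct an inverse of the natural map $\pi:Q\to\cS(M)$. Fix disjoint compact neighbourhoods $W_i$ of $\Sigma_i$.

Given a tangle $T$, choose any clearing in $W_1$, with result $T_1$, and any clearing in $W_2$, with result $T_2$. By (L) we may also perform both, and the result $T_{12}$ does not depend on the order. The moves from $T_1$ to $T_{12}$ are supported in $W_2$, so they are moves in $U_1$. Likewise those from $T_2$ to $T_{12}$ are moves in $U_2$. Hence
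\begin{equation}\label{eq.key}
[T_1]_1=[T_{12}]_1=[T_{12}]_2=[T_2]_2 .
\end{equation}
The left end does not involve the second clearing, and the right end does not involve the first. So the common value $j(T)\in Q$ depends only on $T$, and it can be computed from any clearing at either surface. Extend $j$ linearly.

Suppose that a move $r$ avoids $W_i$. By (L), one and the same clearing in $W_i$ serves for all its tangles, and it turns $r$ into a linear combination of moves in $U_i$. Thus $j(r)=0$. By Lemma \ref{lem.small}, $j$ kills every move, so it defines a map $\cS(M)\to Q$.

A clearing consists of moves, so $\pi j(T)=T$. For $T$ in $U_i$, the empty clearing gives $j\pi[T]_i=[T]_i$. Therefore $j=\pi^{-1}$.
\end{proof}

\subsection{Hochschild homology}
Let $\Sigma$ be an oriented strict surface and $\cP=\Sigma\cap\cN$. Choose an oriented collar $\Sigma\times[-2,2]\subset M$ of $\Sigma=\Sigma\times\{0\}$ which meets $\cN$ in $\cP\times[-2,2]$. A point of $\cP$ is positive if $\cN$ passes upward through it. This makes $\Sigma$ a marked surface. The algebra $A=\cS(\Sigma)$ acts on both sides of $V=\cS(M\setminus\Sigma)$. To form $a*x$, insert $a$ in a thin layer just below the slit. To form $x*a$, insert it just above. By definition,
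\[
\HH(V)=V\big/\operatorname{span}_R\{a*x-x*a \mid a\in A,\ x\in V\}.
\]

\begin{theorem}\label{thm.HH}
The map $\varphi:V\to\cS(M)$ induced by inclusion gives an isomorphism $\HH(V)\cong\cS(M)$.
\end{theorem}

\begin{proof}
Put $\Sigma_t=\Sigma\times\{t\}$ and $M^\circ=M\setminus(\Sigma\times[-1,1])$. For each $t\in[-1,1]$, stretching the collar gives an isotopy from the inclusion $M^\circ\subset M\setminus\Sigma_t$ to a diffeomorphism of marked manifolds. These inclusions therefore identify $\cS(M^\circ)$ and all the $\cS(M\setminus\Sigma_t)$ with $V$, compatibly with their maps to $\cS(M)$.

The complement of $\Sigma_1\cup\Sigma_{-1}$ is $(\Sigma\times(-1,1))\sqcup M^\circ$. By \eqref{eq.union} its skein module is $A\otimes_RV$. The layer $\Sigma\times(-1,1)$ lies just below $\Sigma_1$ and just above $\Sigma_{-1}$. So Theorem \ref{thm.MV} for these two surfaces reads
\[
A\otimes_RV\xrightarrow{\ a\otimes x\,\mapsto\,(a*x,\,-x*a)\ }V\oplus V
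\xrightarrow{\ (x,y)\,\mapsto\,\varphi(x+y)\ }\cS(M)\longrightarrow0 .
\]
Thus $\varphi$ is onto. If $\varphi(z)=0$, then $(z,0)$ is a sum of pairs $(a*x,-x*a)$, and adding the two coordinates shows that $z$ is a sum of elements $a*x-x*a$. Conversely, all such elements lie in $\ker\varphi$, because the composite of the two maps is zero.
\end{proof}

\begin{remark}\label{rem.local}
Relations \eqref{eq.cross}--\eqref{eq.arc} were used only in that they are supported in boxes. Theorems \ref{thm.MV} and \ref{thm.HH} hold, with the same proofs, if these three relations are dropped or replaced by any other relations in such boxes. Of \eqref{eq.cut} we used only the shape, and not the coefficients.
\end{remark}

\section{The TQFT}\label{sec.tqft}

\subsection{Decorated cobordisms}
Let $\Sigma_-$ and $\Sigma_+$ be marked surfaces, possibly empty. A \emph{decorated cobordism} from $\Sigma_-$ to $\Sigma_+$ is a compact marked 3-manifold $M$ with the following data.
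\begin{itemize}
\item The boundary is divided into compact surfaces $\partial^-M$, $\partial^+M$ and $\partial^sM$ with disjoint interiors, the first two being disjoint.
\item The surface $\partial^+M$ is identified with $\Sigma_+$ preserving orientation, and $\partial^-M$ with $\Sigma_-$ reversing it.
\item The marking lies in the interior of $\partial^sM$, and its closure meets $\Sigma_\pm$ exactly at the marked points. An interval runs towards a positive point of $\Sigma_+$ and away from a positive point of $\Sigma_-$. At negative points it runs the other way.
\end{itemize}
Diffeomorphism classes of decorated cobordisms are the morphisms of a category $\Dcob$. Composition glues the manifolds and joins the intervals that end at a common point, which may create marked circles. The identities are the cylinders, and disjoint union is the symmetric monoidal structure. Stacking in collars of $\partial^+M$ and $\partial^-M$ makes $\cS(M)$ an $(\cS(\Sigma_+),\cS(\Sigma_-))$-bimodule.

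The Morita category $\Mor$ has $R$-algebras as objects and isomorphism classes of bimodules as morphisms. Composition is the tensor product over the middle algebra, and the monoidal product is $\otimes_R$.

\subsection{The main theorem}

\begin{theorem}\label{thm.tqft}
The assignment $\cS:\Dcob\to\Mor$ is a symmetric monoidal functor.
\end{theorem}

\begin{proof}
Let $M$ be the composite of $M_1:\Sigma_-\to\Sigma$ and $M_2:\Sigma\to\Sigma_+$. Every component of $\Sigma$ has a marked point, so $\Sigma$ is strict in $M$. Tangles in $M_1$ and $M_2$ do not touch $\Sigma$, so \eqref{eq.union} gives $\cS(M\setminus\Sigma)=\cS(M_2)\otimes_R\cS(M_1)$. Here $a*(y\otimes x)=y\otimes ax$ and $(y\otimes x)*a=ya\otimes x$. Theorem \ref{thm.HH} therefore says that union of tangles is an isomorphism
\[
\cS(M_2)\otimes_{\cS(\Sigma)}\cS(M_1)\xrightarrow{\ \cong\ }\cS(M).
\]
It respects the actions of $\cS(\Sigma_\pm)$, which take place in collars disjoint from $\Sigma$. The cylinder on $\Sigma$ gives the regular bimodule $\cS(\Sigma)$. Hence $\cS$ is a functor.

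We have $\cS(\emptyset)=R$, and \eqref{eq.union} respects products and actions. Finally, the mapping cylinder of a diffeomorphism of marked surfaces gives the regular bimodule twisted by the induced algebra isomorphism. So the associativity, unit and symmetry constraints of $\sqcup$ go to those of $\otimes_R$.
\end{proof}

\section{Non-injectivity for connected sums}\label{sec.sum}

This section is independent of Sections \ref{sec.slit} and \ref{sec.tqft}.

\subsection{Jones--Wenzl idempotents}
Put $\{k\}=q^{2k}-q^{-2k}$ and $[k]=\{k\}/\{1\}$. The Temperley--Lieb algebra $\TL_m$ is free on the crossingless diagrams in a rectangle with $m$ points on the left and $m$ on the right. We use two textbook facts \cite[Chapters 13 and 14]{Li}.
\begin{itemize}
\item[(J1)] If $[1],\dots,[m]$ are invertible, there is an idempotent $f_m\in\TL_m$ which is killed by a cap on any two adjacent points of either side. The identity diagram has coefficient $1$ in $f_m$, and the closure of $f_m$ in the plane is $(-1)^m[m+1]$.
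\item[(J2)] Over $\mathbb Q(q)$, a zero-framed loop encircling $f_m$ multiplies it by $-q^{2m+2}-q^{-2m-2}$.
\end{itemize}
A \emph{closure} of $x\in\TL_m$ in $M$ is a skein obtained by putting $x$ in an embedded box and completing it by a fixed tangle outside.

\subsection{Vanishing across a sphere}

\begin{theorem}[Proof in Subsection \ref{sub.proof}]\label{thm.sum}
Let $R=\mathbb C$, let $q^4$ have finite order $N>1$, and let $S$ be an embedded sphere in the interior of $M$. A skein $\alpha$ disjoint from $S$ is zero in $\cS(M)$ in each of the following cases.
\begin{itemize}
\item[(a)] It is obtained from a tangle by inserting $f_{N-1}$ in two boxes, and the boxes can be joined by a path meeting $S$ once, transversally.
\item[(b)] Two points of $\cN$ can be joined by such a path.
\end{itemize}
\end{theorem}

Part (a), for the sphere of a connected sum, is \cite[Theorem 3.1]{CL}. Part (b) is \cite[Theorem 3.8]{CL}. The proof there slides a strand over $S$, resolves the crossings and solves a recursion; see \cite{BLP} for a later refinement. We use instead a loop drawn on $S$, a device familiar at generic parameter (compare \cite{GZ}).

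\subsection{Proofs}\label{sub.proof}
Fix $n\ge1$ and work first over the domain $\Lambda=\mathbb Z[q^{\pm1},1/[1],\dots,1/[n]]$. In $\TL_{2n}$, let $e$ consist of two parallel copies of $f_n$, let $u$ be the diagram with $n$ nested arcs on each side, and put $v=eue$. By (J1), $v$ equals $u$ with one copy of $f_n$ on its left arcs and one on its right arcs. Hence $v^2=(-1)^n[n+1]v$. Also $v\ne0$, since its closure in the plane is $(-1)^n[n+1]$.

Let $\omega$ be the identity diagram encircled by one zero-framed loop. Put
\[
\lambda_k=-q^{4k+2}-q^{-4k-2},\qquad P(z)=\prod_{k=1}^n(z-\lambda_k),\qquad D=(\{1\}\{2\}\cdots\{n\})^2 .
\]
Since $\lambda_0-\lambda_k=\{k\}\{k+1\}$, we have $P(\lambda_0)=D\,[n+1]$.

\begin{lemma}\label{lem.poly}
In $\TL_{2n}$ one has $P(\omega)\,e=(-1)^nD\,v$.
\end{lemma}

\begin{proof}
The loop slides past any diagram, so $\omega$ is central. On a crossingless diagram with $2k$ through strands, slide it until it surrounds only those strands. Comparing coefficients of the identity in (J2) shows that $\omega-\lambda_k$ sends this diagram to a combination of diagrams with fewer through strands. So $P(\omega)$ is a combination of diagrams with none. Among these, only $u$ survives multiplication by $e$ on both sides, because every other one caps two adjacent points of some $f_n$. Therefore $P(\omega)e=cv$ with $c\in\Lambda$.

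Multiply by $v$ and use $\omega v=\lambda_0v$. This gives $D\,[n+1]\,v=c\,(-1)^n[n+1]\,v$. As $\TL_{2n}$ is free over the domain $\Lambda$, we get $c=(-1)^nD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sum}]
Take $n=N-1$. At the given $q$, the numbers $\{1\},\dots,\{n\}$ are non-zero and $[n+1]=0$. So Lemma \ref{lem.poly} specialises to $\mathbb C$, with $D\neq0$ and $P(\lambda_0)=0$.

(a) Drag the two boxes along the path towards $S$. This presents $\alpha$ as a closure $\mathrm{cl}(v)$, where $S$ separates the two halves of the rectangle and misses the closing tangle. In $\mathrm{cl}(\omega^me)$, draw the $m$ loops on $S$, around a disk containing all $2n$ points where the strands cross $S$. Each loop can be shrunk across the complementary disk and removed by \eqref{eq.loop}. Hence $\mathrm{cl}(\omega^me)=\lambda_0^m\,\mathrm{cl}(e)$, and
\[
(-1)^nD\,\alpha=\mathrm{cl}(P(\omega)e)=P(\lambda_0)\,\mathrm{cl}(e)=0 .
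\]

(b) Near each end of the path, add $n$ nested copies of the arc in \eqref{eq.arc}, with $\epsilon=+$ and $\nu=-$. This multiplies $\alpha$ by the unit $C(+)^{2n}$. Inserting $f_n$ in each of the two families changes nothing, since every non-identity diagram in $f_n$ creates a trivial arc with equal states. Now apply (a).
\end{proof}

\end{document}
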